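\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\SL}{\Delta_\Gamma}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Symmetry breaking selects a single cap]{Symmetry breaking selects a single cap in a bulk--surface reaction--diffusion model}
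\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the bulk--surface model of R\"atz and R\"oger for the GTPase cycle, fast cytosolic diffusion can destabilize the homogeneous state. Linearization and simulations suggest that this mechanism produces exactly one spot, whatever the details of the kinetics. We prove this for the nonlinear system in a spherical cell, with nearly equal lateral diffusion constants and large but finite cytosolic diffusion. Every small perturbation of a homogeneous state whose dipole moment is not exceptionally small develops a fixed axis. It becomes axially symmetric at an exponential rate and has exactly one local maximum at all large times. If all homogeneous equilibria of the given mass are unstable, the amplitude of this cap stays bounded away from zero. All multi-spot patterns with a mirror plane are unstable. The kinetics have to satisfy only two sign conditions, and no variational structure or thin-interface limit is used. For the GTPase kinetics we also construct stationary caps, for every cytosolic diffusion constant at which the homogeneous equilibria are unstable.
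\end{abstract}

\maketitle

\section{Introduction}

A budding yeast cell grows one bud, and a crawling cell forms one front. In both cases the site is marked beforehand by a patch of activated GTPase on the membrane. It is essential that there is only one such patch. A model of cell polarization therefore has to explain more than the instability of a uniform distribution: it has to explain why the pattern that replaces it has a single spot. This is a question about the long-time behavior of large solutions, and the goal of this paper is to answer it for a standard class of models.

We represent the cytosol by the unit ball $B\subset\R^3$ and the membrane by $\Gamma=\pd B$, with outer normal $\nu$. The concentrations $u,v$ of active and inactive GTPase on the membrane and the concentration $V$ of cytosolic GTPase satisfy
\begin{align}
 \pd_tV&=D\Delta V &&\text{in }B\times(0,\infty),\label{eq:V}\\
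 \pd_tu&=\SL u+\gamma f(u,v) &&\text{on }\Gamma\times(0,\infty),\\
 \pd_tv&=d\SL v+\gamma\big(-f(u,v)+q(u,v,V)\big) &&\text{on }\Gamma\times(0,\infty),\\
 -D\pd_\nu V&=\gamma q(u,v,V) &&\text{on }\Gamma\times(0,\infty).\label{eq:flux}
\end{align}
The mass $M=\int_BV\,\mathrm{d}x+\int_\Gamma(u+v)\dS$ is conserved. The system is due to R\"atz and R\"oger \cite{RaRo12,RaRo14}, whose kinetics for the GTPase cycle are
\begin{equation}\label{eq:kin}
\begin{gathered}
 f=f_1(u)v-f_2(u),\qquad q=a_6V(1-u-v)_+-a_{-6}v,\\
 f_1(u)=a_1+(a_3-a_1)\frac{u}{a_2+u},\qquad f_2(u)=\frac{a_4u}{a_5+u},
\end{gathered}
\end{equation}
with positive constants $a_i$. In \cite{RaRo14} they found an instability that occurs for $d=1$ and large $D$, which is the biologically relevant regime. They observed that for $D=\infty$ the first nonconstant mode always grows fastest, and they proposed this as a robust mechanism for the selection of one spot. Their simulations support the proposal. The linearization, however, says nothing about a solution once it has left the homogeneous state.

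In this contribution we prove the nonlinear statement for $d$ close to $1$ and large finite $D$. We identify an open class of bounded solutions, which we call \emph{oriented}. For each of them there are a unit vector $p$ and a profile $y$ such that, for large $t$,
\begin{equation}\label{eq:intro}
 \|u(\cdot,t)-y(x\cdot p,t)\|_{C^2(\Gamma)}\le Ce^{-\mu t}\osc u(t),\qquad
 c\,\osc u(t)\le\pd_sy(s,t)\le C\osc u(t).
\end{equation}
In particular $u(\cdot,t)$ has exactly one local maximum, and its position converges to $p$ (Theorem~\ref{thm:cap}). The cap cannot split, travel around the cell or switch poles. In Section~\ref{sec:break} we show that this is the outcome of symmetry breaking.
\begin{itemize}[leftmargin=*]
\item A perturbation of size $\eps$ of any homogeneous initial state is oriented, unless a certain dipole moment is smaller than $\eps^{1+\alpha}$. To leading order this dipole moment determines the final axis (Theorem~\ref{thm:onset}).
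\item If all homogeneous equilibria of the given mass satisfy the instability condition of \cite{RaRo14}, the amplitude of the cap is asymptotically bounded below by a constant that does not depend on the solution (Theorem~\ref{thm:pers}).
\item A pattern that has a mirror plane and does not approach a single cap is unstable, whether it is stationary or not (Corollary~\ref{cor:unstable}).
\end{itemize}
For the kinetics \eqref{eq:kin} with $d=1$ the required bounds on solutions are proved in the appendix. In Section~\ref{sec:stat} we drop the assumption that $D$ is large. We prove for these kinetics and every $D>0$ that linear instability of the homogeneous equilibria implies the existence of a stationary cap (Theorem~\ref{thm:stat}).

The system \eqref{eq:V}--\eqref{eq:flux} has no comparison principle, and no Lyapunov functional is known. Convergence to the limit system as $D\to\infty$ does not help directly, since it holds on bounded time intervals. Our starting point is that, in the variables $u$ and $u+v$, the sign conditions of \cite{RaRo14} make the membrane reactions cooperative. The negative feedback that creates the pattern acts through the cytosol, and mainly through its mean value. This mean value cancels in the difference between a solution and its mirror image. Such differences solve a linear system that is close to a cooperative one, uniformly in time and for any amplitude, and we show that this system contracts a cone.

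The competition between spots has mostly been studied by simulations and formal arguments, see \cite{GoPo08,Ch18,Br21}, and \cite{Di18,Mi23} for caps on a sphere. For shadow systems, which correspond to $D=\infty$, with one diffusing species on an interval, Ni, Pol\'a\v{c}ik and Yanagida \cite{NPY01} proved that stable solutions are asymptotically homogeneous or eventually monotone. Miyamoto \cite{Mi06} obtained instability criteria for steady states in a disk. For finite $D$, well-posedness and the limit $D\to\infty$ are treated in \cite{HaRo18}, polarization by an external signal in \cite{NRV20}, and thin-interface pulses of a planar model with one membrane species in \cite{Wa26}. We know of no earlier result that determines the number of spots in the long-time dynamics of a bulk--surface system.

Closest in method is the rotating plane argument of Salda\~na and Weth \cite{SaWe12,SaWe15}. They prove that limit profiles of scalar equations and of certain order-preserving systems are axially symmetric and monotone, provided that the initial data satisfy a reflection inequality. Their argument needs the maximum principle, which fails here. The idea of studying the boundary of the set of ordered directions is taken from their work. Our cone contraction is a version of Birkhoff's argument \cite{Bi57} and of exponential separation \cite{PoTe93,HPS07}. For the role of the latter in symmetry problems see \cite{Po09}, and for the robustness of invariant cones in other settings see \cite{Zh22}.

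\section{Reflection analysis for the full system}\label{sec:refl}

For the constitutive relations we assume, on the range of the solutions under consideration,
\begin{equation}\label{eq:sign}
 \pd_vf>0,\qquad \pd_vq<\pd_uq .
\end{equation}
These are strict versions of two of the four sign conditions in \cite{RaRo14}. With $w:=u+v$ and $U:=(u,w)$ the system becomes
\begin{equation}\label{eq:sys}
 \pd_tU=\cD\SL U+F(U,V)\ \text{ on }\Gamma,\qquad
 \pd_tV=D\Delta V\ \text{ in }B,\qquad
 D\pd_\nu V=G(U,V)\ \text{ on }\Gamma .
\end{equation}
Here $F=\gamma(f,q)$ and $G=-\gamma q$ are evaluated at $v=w-u$, and $\cD=S\diag(1,d)S^{-1}$ with $S(u,v)=(u,u+v)$. We have
\begin{equation}\label{eq:J}
 \pd_UF=\gamma J,\qquad J:=\begin{pmatrix}f_u-f_v&f_v\\ q_u-q_v&q_v\end{pmatrix},
\end{equation}
so that \eqref{eq:sign} says that the off-diagonal entries of $\pd_UF$ are positive.

The number of membrane species plays no role in this section, and we treat \eqref{eq:sys} for $U\in\R^N$. We fix an invertible matrix $S$, a compact convex set $\cK=\cK_0\times I\subset\R^N\times\R$, and functions $F,G$ of class $C^2$ on $\cK$ with
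\begin{equation}\label{eq:H}
 \pd F_i/\pd U_j\ge\kappa>0\quad\text{on }\cK\text{ for }i\neq j .
\end{equation}
We let $\cD=S\diag(d_1,\dots,d_N)S^{-1}$ and use the small parameter
\[
 \delta:=\frac1D+\max_i|d_i-1| .
\]
By a \emph{solution} we mean a global solution $W=(U,V)$ with Lipschitz initial data, continuous for $t\geq0$ and classical for $t>0$, such that $U$ takes values in $\cK_0$ and $V$ in $I$. Constants $c,C$ are \emph{universal}: they depend only on $S,\cK,F,G$ and on the number $R$ fixed below. Constants $C_W$ may also depend on the solution. We write $\osc U:=\max_i(\max U_i-\min U_i)$ and $\one:=(1,\dots,1)$. Inequalities between vectors are understood componentwise.

For $e\in S^2$ let
\[
 \sigma_ex:=x-2(x\cdot e)e,\qquad \varphi(x)=\varphi_e(x):=x\cdot e,\qquad H_e:=\{x\in\Gamma:\varphi(x)>0\}.
\]
We denote by $X_e$ the Banach space of continuous pairs $\zeta=(z,Z)$, $z:\Gamma\to\R^N$, $Z:\overline B\to\R$, that are odd under $\sigma_e$ and for which
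\[
 \|\zeta\|:=\max\{\|z_1\|,\dots,\|z_N\|,\|Z\|\},\qquad \|g\|:=\sup_{\varphi>0}\frac{|g|}{\varphi},
\]
is finite. We further set
\[
 \av\zeta=\av z:=\frac{3}{2\pi N}\sum_i\int_{H_e}z_i\varphi\dS,\qquad \zeta_*:=(\varphi\one,0).
\]
Then $|\av\zeta|\le\|\zeta\|$ and $\av{\zeta_*}=\|\zeta_*\|=1$.

Given a solution, we consider its mirror differences $\zeta_e=(z_e,Z_e):=W-W\circ\sigma_e$ and put $L(t):=\sup_e\|\zeta_e(t)\|$. Two points $x\ne x'$ with $|x|=|x'|$ are mirror images for $e=(x-x')/|x-x'|$, and then $|x-x'|=2\varphi_e(x)$. Hence each component of $W$ satisfies
\begin{equation}\label{eq:lip}
 |W_i(x,t)-W_i(x',t)|\le\tfrac12L(t)|x-x'|\qquad\text{for }|x|=|x'| .
\end{equation}
Each $\zeta_e$ solves a linear system
\begin{equation}\label{eq:lin}
 \pd_tz=\cD\SL z+Az+bZ,\qquad \pd_tZ=D\Delta Z,\qquad D\pd_\nu Z=\tilde a\cdot z+\tilde bZ .
\end{equation}
The coefficients are the averages of the derivatives of $F$ and $G$ over the segment from $W(\sigma_ex,t)$ to $W(x,t)$. They are continuous, even under $\sigma_e$ and bounded by a universal constant $K$, and $A_{ij}\ge\kappa$ for $i\neq j$. We denote by $T(t,s)$ the solution operator of \eqref{eq:lin}, understood in the mild sense.

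\subsection{An invariant cone}

We first collect some estimates for the heat equation. The kernel of $e^{t\SL}$ is $h_t(x\cdot x')$, where $h_t=\sum_l\frac{2l+1}{4\pi}e^{-l(l+1)t}P_l$ with the Legendre polynomials $P_l$. On odd functions $e^{t\SL}$ acts through the Dirichlet heat kernel of $H_e$,
\[
 k_t(x,x')=h_t(x\cdot x')-h_t\big(x\cdot x'-2\varphi(x)\varphi(x')\big)\ge0 .
\]
Since $\SL\varphi=-2\varphi$, it is a contraction for $\|\cdot\|$. The quotient $k_t/(2\varphi(x)\varphi(x'))$ is an average of $h_t'$. Therefore $t\mapsto e^{t\SL}$ is continuous in the operator norm for $t>0$. Moreover $|P_l'|\le l(l+1)/2$, so for $t\ge1$ the terms $l\ge2$ of $h_t'$ add up to less than one third of the term $l=1$. This gives
\begin{equation}\label{eq:kernel}
 \tfrac1\pi e^{-2t}\varphi(x)\varphi(x')\le k_t(x,x')\le\tfrac2\pi e^{-2t}\varphi(x)\varphi(x')\qquad\text{for }t\ge1 .
\end{equation}

Next let $\pd_tZ=D\Delta Z$ in $B$ and let $g\ge0$ be a constant. If $Z$ is odd and $|D\pd_\nu Z|\le g\varphi$ on $H_e\times(0,t)$, then
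\begin{equation}\label{eq:bulk}
 \|Z(t)\|\le2e^{-2Dt}\|Z(0)\|+g/D .
\end{equation}
In fact, $\psi:=(4-|x|^2)\varphi$ satisfies $\Delta\psi=-10\varphi\le-2\psi$ in the half ball and $\pd_\nu\psi=\varphi$ on $H_e$. Thus $\frac13\|Z(0)\|e^{-2Dt}\psi+g\varphi/D$ is a supersolution in the half ball. Without any symmetry assumption, comparison with $g(3t+|x|^2/(2D))$ shows that
\begin{equation}\label{eq:bulk2}
 D\pd_\nu Z\le g\quad\text{implies}\quad Z(t)\le e^{tD\Delta_B}Z(0)+g\Big(3t+\frac1{2D}\Big),
\end{equation}
where $\Delta_B$ is the Neumann Laplacian. For small $\delta$, Duhamel's formula and \eqref{eq:bulk2}, applied on short time intervals, give uniqueness of bounded solutions of \eqref{eq:lin}. In the same way any two solutions of \eqref{eq:sys} satisfy
\begin{equation}\label{eq:dep}
 \|W(t)-W'(t)\|_\infty\le Ce^{Ct}\|W(0)-W'(0)\|_\infty .
\end{equation}
Finally choose $\tau$ such that $e^{\tau\Delta_B}$ halves the oscillation of any function. Then \eqref{eq:bulk2} gives $\osc V(t+\tau/D)\le\frac12\osc V(t)+C/D$, and hence
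\begin{equation}\label{eq:oscV}
 \osc V(t)\le C/D\qquad\text{for }t\ge1 .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\delta$ be sufficiently small, $s\ge0$ and $\zeta=(z,Z)\in X_e$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item For $\tau\in[0,2]$ we have $\|T(s+\tau,s)\|\le C$, and the bulk component of $T(s+\tau,s)\zeta$ has norm at most $C(e^{-2D\tau}+\delta)\|\zeta\|$. The operator $T(s+\tau,s)$ depends Lipschitz continuously, with a universal constant, on the coefficients in the supremum norm.
\item Let $z^0$ solve $\pd_\tau z^0=\SL z^0+A(\cdot,s+\tau)z^0$ with $z^0(0)=z$. Then
\[
 \|T(s+\tau,s)\zeta-(z^0(\tau),0)\|\le\eta\|\zeta\|\qquad\text{for }\tau\in[1,2],
\]
where $\eta=\eta(\delta)\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=0$, and let $\varrho(\tau)$ be the supremum of $\|T(t,0)\zeta\|$ over $t\le\tau$. Duhamel's formula and \eqref{eq:bulk} give
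\[
 \varrho(\tau)\le C\|\zeta\|+C\int_0^\tau\varrho+C\delta\varrho(\tau).
\]
For $C\delta\le\frac12$ the same estimate shows that Picard iteration converges in $X_e$, and Gronwall's lemma gives $\varrho(2)\le C\|\zeta\|$. The bound for the bulk component now follows from \eqref{eq:bulk}. The difference of the solutions for two sets of coefficients solves \eqref{eq:lin} with source terms in the first equation and in the flux. The same estimate applies to it. This proves (i).

Put $\chi(t):=\|e^{t\cD\SL}-e^{t\SL}\|$. This function is bounded, and it tends to zero locally uniformly on $(0,2]$ as $\delta\to0$. We subtract the Duhamel formulas for $z$ and $z^0$ and use $\int_0^2\|Z\|\le C\delta\|\zeta\|$. This yields
\[
 \|z(\tau)-z^0(\tau)\|\le C\Big(\chi(\tau)+\int_0^2\chi+\delta\Big)\|\zeta\|+C\int_0^\tau\|z-z^0\| .
\]
Gronwall's lemma and the bound for $Z$ give (ii).
\end{proof}

The system for $z^0$ is cooperative. Let $A_+$ be the matrix with all entries equal to $K$, and let $A_-$ have diagonal entries $-K$ and all other entries equal to $\kappa$. If $z\ge0$ on $H_e$, then $e^{\tau A_-}e^{\tau\SL}z\le z^0(\tau)\le e^{\tau A_+}e^{\tau\SL}z$ on $H_e$. All entries of $e^{\tau A_-}$ are positive. By \eqref{eq:kernel} there are therefore constants $0<c_1\le1\le C_1$, depending only on $N,K,\kappa$, such that
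\begin{equation}\label{eq:harnack}
 c_1\av z\varphi\one\le z^0(\tau)\le C_1\av z\varphi\one\quad\text{on }H_e,\qquad\tau\in[1,2].
\end{equation}
We now fix any $R\ge\max\{4C_1/c_1,N\}$, put $r:=c_1/4$, and define the closed convex cone
\[
 \cC=\cC_e:=\{\zeta\in X_e:\ z\ge0\text{ on }H_e,\ \|\zeta\|\le R\av\zeta\}.
\]
\emph{From now on we assume $\delta\le\delta_0$, where $\delta_0$ is so small that the estimates above hold and $\eta R\le r$.}

\begin{proposition}\label{prop:cone}
Let $\zeta\in\cC$, $\tau\in[1,2]$ and $\zeta'=(z',Z'):=T(s+\tau,s)\zeta$. Then
\begin{equation}\label{eq:cone}
 z'\ge\frac{c_1}2\av\zeta\varphi\one\ \text{ on }H_e,\qquad \|\zeta'\|\le2C_1\av\zeta ,
\end{equation}
and the closed ball of radius $r\av\zeta$ around $\zeta'$ is contained in $\cC$.
\end{proposition}

\begin{proof}
We may assume $\av\zeta=1$. By Lemma~\ref{lem:approx}, any element $\xi$ of the ball has distance at most $\eta R+r\le c_1/2$ from $(z^0(\tau),0)$. By \eqref{eq:harnack} its membrane component is at least $\frac{c_1}2\varphi\one$, and $\|\xi\|\le2C_1\le Rc_1/2\le R\av\xi$.
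\end{proof}

For a general $z$ we apply \eqref{eq:harnack} to the positive and negative parts on $H_e$. This gives $\|z^0(\tau)\|\le2C_1\max_i\sup|z_i|$, so that every solution satisfies
\begin{equation}\label{eq:smooth}
 L(t+1)\le2C_1\osc U(t)+\tfrac{c_1}4L(t).
\end{equation}
In particular $L$ is bounded on $[0,\infty)$.

Let $\Phi_n:=T(n,0)\zeta_*$. By Proposition~\ref{prop:cone} we have $\av{\Phi_{n+1}}\ge\frac{c_1}2\av{\Phi_n}$ and $\|\Phi_{n+1}\|\le2C_1\av{\Phi_n}$. Moreover $\cC$ contains the ball of radius $c\av{\Phi_n}$ around $\Phi_n$, and the ball of radius $\frac12$ around $\Phi_0$.

\begin{lemma}\label{lem:sep}
Let $\theta:=1-r/(4C_1)$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item There is a bounded linear functional $\ell$ on $X_e$ such that
\[
 \|T(n,0)\zeta-\ell(\zeta)\Phi_n\|\le C\theta^n\av{\Phi_n}\|\zeta\|\qquad\text{for all }\zeta\in X_e,\ n\in\N_0 .
\]
We have $\ell(\zeta)>0$ if and only if $T(t,0)\zeta\in\cC\setminus\{0\}$ for some $t\ge0$.
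\item Let $T'$ and $\Phi_n'$ belong to a second system of the form \eqref{eq:lin}. If $\lambda\in(0,1)$ and $\|T'(n+1,n)-T(n+1,n)\|\le(1-\lambda)r/R$ for all $n$, then $\av{\Phi_n'}\ge\lambda^n\av{\Phi_n}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $T_n:=T(n+1,n)$ and $\zeta(n):=T(n,0)\zeta$. Let $\ell_n^-$ be the largest and $\ell_n^+$ the smallest number for which
\[
 \xi^-:=\zeta(n)-\ell_n^-\Phi_n\in\cC,\qquad \xi^+:=\ell_n^+\Phi_n-\zeta(n)\in\cC .
\]
Since $T_n\cC\subset\cC$, the intervals $[\ell_n^-,\ell_n^+]$ are nested, and $|\ell_0^\pm|\le2\|\zeta\|$. We have $\xi^-+\xi^+=(\ell_n^+-\ell_n^-)\Phi_n$. Hence one of the two summands, say $\xi$, satisfies $\av\xi\ge\frac12(\ell_n^+-\ell_n^-)\av{\Phi_n}$. The element $(1-\theta)(\ell_n^+-\ell_n^-)\Phi_{n+1}$ then has norm at most $r\av\xi$. By Proposition~\ref{prop:cone} we can subtract it from $T_n\xi$ without leaving $\cC$. It follows that $\ell_{n+1}^+-\ell_{n+1}^-\le\theta(\ell_n^+-\ell_n^-)$.

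Let $\ell(\zeta)$ be the common limit of $\ell^\pm_n$. The estimate follows from $\|\xi^-\|\le R(\ell_n^+-\ell_n^-)\av{\Phi_n}$ and $\|\Phi_n\|\le R\av{\Phi_n}$. It shows that $\ell(\zeta)=\lim\av{\zeta(n)}/\av{\Phi_n}$, so $\ell$ is linear. If $\ell(\zeta)>0$, then $\ell_n^->0$ for large $n$, and $\zeta(n)\in\cC\setminus\{0\}$. Conversely, if $T(t,0)\zeta\in\cC\setminus\{0\}$, then $\zeta(n)$ is an interior point of $\cC$ for $n\ge t+1$, and $\ell(\zeta)\ge\ell_n^->0$.

(ii) For $\zeta\in\cC$ we have $\|(T_n'-T_n)\zeta\|\le(1-\lambda)r\av\zeta$. Hence $(T_n'-\lambda T_n)\zeta\in\cC$ by Proposition~\ref{prop:cone}. The identity
\[
 \Phi_{n+1}'-\lambda^{n+1}\Phi_{n+1}=T_n'(\Phi_n'-\lambda^n\Phi_n)+\lambda^n(T_n'-\lambda T_n)\Phi_n
\]
shows by induction that $\Phi_n'-\lambda^n\Phi_n\in\cC$.
\end{proof}

\subsection{Selection of a single cap}

For a solution $W$ we define
\[
 E:=\{e\in S^2:\ \zeta_e(t)\in\cC_e\setminus\{0\}\text{ for some }t\ge0\},
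\]
and we call $W$ \emph{oriented} if $E\neq\emptyset$. Thus $W$ is oriented if at one time, and for one plane, the concentrations on one side dominate those on the other side in the sense of $\cC_e$.

If $e\in E$, then $\zeta_e(t)$ is an interior point of $\cC_e$ for all large $t$. Since $W(t)$ is of class $C^1$ for $t>0$, the element $\zeta_e(t)$ depends continuously on $e$ when the spaces $X_e$ are identified by rotations. Hence $E$ is open. By Lemma~\ref{lem:approx}(i) and \eqref{eq:dep}, being oriented is also an open condition on the initial data in the Lipschitz norm. Finally $\zeta_{-e}=\zeta_e$ and $\cC_{-e}=-\cC_e$. With the functional $\ell_e$ of Lemma~\ref{lem:sep} we therefore have
\begin{equation}\label{eq:E}
 e\in\pm E\quad\Longleftrightarrow\quad\pm\ell_e(\zeta_e(0))>0 .
\end{equation}

\begin{theorem}\label{thm:cap}
Assume \eqref{eq:H} and $\delta\le\delta_0$. There are universal constants $\mu,\vartheta>0$ with the following property. For every oriented solution there is $p\in S^2$ such that $E=\{e:e\cdot p>0\}$. Let $y(x\cdot p,t)$ and $V^p(x,t)$ be the averages of $U$ and $V$ over the rotations about $p$. Then for all sufficiently large $t$ we have $\osc U(t)>0$,
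\begin{gather}
 \|U(\cdot,t)-y(x\cdot p,t)\|_{C^2(\Gamma)}+\|V(\cdot,t)-V^p(\cdot,t)\|_\infty\le C_We^{-\mu t}\osc U(t),\label{eq:rate}\\
 \vartheta\osc U(t)\le\pd_sy_i(s,t)\le\vartheta^{-1}\osc U(t)\qquad\text{for }|s|<1,\ i=1,\dots,N,\label{eq:mono}
\end{gather}
and each $U_i(\cdot,t)$ has exactly two critical points. These are a nondegenerate maximum and a nondegenerate minimum, at distance at most $C_We^{-\mu t}$ from $p$ and $-p$ respectively.
\end{theorem}

By \eqref{eq:rate} and \eqref{eq:mono} all components of $U$ have comparable oscillation, so \eqref{eq:intro} follows.

\begin{proof}
\emph{Step 1: the amplitude controls all mirror differences.}
Choose a neighborhood $\mathcal N$ of some $e_1\in E$ and a time $t_1$ such that $\zeta_e(t)\in\cC_e\setminus\{0\}$ for all $e\in\mathcal N$ and $t\ge t_1$. Put $\beta(t):=\sup_{e\in\mathcal N}\av{\zeta_e(t)}$. By \eqref{eq:cone},
\begin{equation}\label{eq:beta}
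 \beta(t+\tau)\ge\tfrac{c_1}2\beta(t)\qquad\text{for }t\ge t_1,\ \tau\in[1,2].
\end{equation}
The products $\sigma_e\sigma_{e_1}$ with $e\in\mathcal N$ include all small rotations about axes orthogonal to $e_1$. Using Euler angles, we see that every rotation is a product of a bounded number of reflections with normals in $\mathcal N$. Hence $\osc U(t)\le C_W\beta(t)$ for $t\ge t_1$. From \eqref{eq:smooth} and \eqref{eq:beta} we obtain
\begin{equation}\label{eq:rec}
 \frac{L(t+1)}{\beta(t+1)}\le\frac{4C_1}{c_1}\,\frac{\osc U(t)}{\beta(t)}+\frac12\,\frac{L(t)}{\beta(t)} ,
\end{equation}
so that $L/\beta$ is bounded on $[t_1+1,\infty)$. Also $\beta\le\frac32\osc U\le\frac32L$. Together with \eqref{eq:beta} and Lemma~\ref{lem:approx}(i) this shows that for large $t$
\begin{equation}\label{eq:doubling}
 0<L(s)\le C_W\osc U(t)\qquad\text{whenever }|s-t|\le1 .
\end{equation}

We deduce an estimate for higher derivatives. By \eqref{eq:lip} and \eqref{eq:doubling}, the functions $U(s)$ and $F(W(s))$ have Lipschitz constant at most $C_W\osc U(t)$ on $\Gamma$ for $s\in[t-1,t]$. For a Lipschitz function $g$ with mean value $\bar g$ we have the standard estimate $\|e^{\tau\SL}g-\bar g\|_{C^{2,1/2}}\le C\tau^{-3/4}\operatorname{Lip}(g)$ for $0<\tau\le2$. Duhamel's formula on $[t-1,t]$ gives
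\begin{equation}\label{eq:reg}
 \|U(t)-\overline U(t)\|_{C^{2,1/2}(\Gamma)}\le C_W\osc U(t).
\end{equation}

\emph{Step 2: directions in $\pd E$ are asymptotic symmetries.}
Let $e_0\in\pd E$. The sets $E$ and $-E$ are open and disjoint, so $e_0$ belongs to neither of them. By \eqref{eq:E} we have $\ell_{e_0}(\zeta_{e_0}(0))=0$, and Lemma~\ref{lem:sep}(i) gives
\[
 \|\zeta_{e_0}(n)\|\le C_W\theta^n\av{\Phi_n^{e_0}},
\]
where the upper index indicates the direction. We have to compare the right-hand side with the size of the solution.

Identify $X_e$ with $X_{e_0}$ by the smallest rotation that takes $e_0$ to $e$. Since $F,G\in C^2$ and $L$ is bounded, \eqref{eq:lip} shows that the coefficients of \eqref{eq:lin} for $e$ and $e_0$ differ by at most $C_W|e-e_0|$, uniformly in time. By Lemmas~\ref{lem:approx}(i) and~\ref{lem:sep}(ii) there is $\rho>0$ such that
\[
 \av{\Phi_n^e}\ge\theta^{n/2}\av{\Phi_n^{e_0}}\qquad\text{for all }n\text{, whenever }|e-e_0|<\rho .
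\]
We cover $\pd E$ by finitely many balls of radius $\rho$ with centers $e\in E$. For these centers $\av{\zeta_e(n)}/\av{\Phi_n^e}$ has a positive limit, so $\av{\Phi_n^e}\le C_WL(n)$ for large $n$. With \eqref{eq:doubling} and Lemma~\ref{lem:approx}(i) we conclude that for large $t$
\begin{equation}\label{eq:bdry}
 \|\zeta_{e_0}(t)\|\le C_W\theta^{t/2}\osc U(t)\qquad\text{for all }e_0\in\pd E .
\end{equation}

\emph{Step 3: $\pd E$ contains a great circle.}
Let $\mathcal G$ be the set of all $Q\in O(3)$ with $\|U(t)\circ Q-U(t)\|_\infty/\osc U(t)\to0$ as $t\to\infty$. This is a subgroup. By \eqref{eq:lip} and \eqref{eq:doubling} the quotients are equicontinuous in $Q$. Hence $\mathcal G$ is closed and the convergence is uniform on $\mathcal G$. In particular $\mathcal G$ does not contain $SO(3)$, since the supremum of the quotients over $SO(3)$ equals $1$.

The set $\pd E$ separates $E$ from $-E$ and is therefore infinite. By \eqref{eq:bdry} we have $\sigma_e\in\mathcal G$ for all $e\in\pd E$. So $\mathcal G$ is a Lie subgroup of positive dimension, and its identity component is the group of rotations about some axis $\R p$. Every element of $\mathcal G$ preserves this axis, and thus
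\[
 \pd E\subset\{e:e\cdot p=0\}\cup\{p,-p\}.
\]
Each of the connected sets $\Omega_\pm:=\{e:0<\pm e\cdot p<1\}$ is then either contained in $E$ or disjoint from it. The open set $E$ meets one of them. Replacing $p$ by $-p$ if necessary, we obtain $\Omega_+\subset E$ and $\Omega_-\subset-E$. It follows that the whole great circle $\{e\cdot p=0\}$ belongs to $\pd E$.

Every rotation about $p$ is a product of two reflections with normals on this circle. Averaging \eqref{eq:bdry} we get
\[
 \|U-y\|_\infty+\|V-V^p\|_\infty\le C_W\theta^{t/2}\osc U(t).
\]
Interpolation with \eqref{eq:reg} proves \eqref{eq:rate} with $\mu:=|\log\theta|/10$.

\emph{Step 4: monotonicity.}
By \eqref{eq:reg}, every sequence $t_k\to\infty$ has a subsequence along which $(U-\overline U)/\osc U$ converges in $C^2(\Gamma)$. By \eqref{eq:rate} the limit has the form $Y(x\cdot p)$, and $\osc Y=1$.

Let $e\in\Omega_+$ and $\vartheta_0:=c_1/(4C_1)$. By \eqref{eq:cone} we have $z_e(t)\ge\vartheta_0\|\zeta_e(t)\|\varphi_e\one$ on $H_e$ for large $t$. In the limit we obtain, for all $i,j$ and $x,x'\in H_e$,
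\[
 \frac{Y_i(x\cdot p)-Y_i(\sigma_ex\cdot p)}{x\cdot e}\ \ge\ \vartheta_0\,\frac{|Y_j(x'\cdot p)-Y_j(\sigma_ex'\cdot p)|}{x'\cdot e}.
\]
Here $\sigma_ex\cdot p=x\cdot p-2(x\cdot e)(e\cdot p)$. We divide by $2e\cdot p$ and let $e$ tend to a point of the great circle. This yields $Y_i'(s)\ge\vartheta_0|Y_j'(s')|$ for all $s,s'\in(-1,1)$. As $\osc Y=1$, it follows that
\[
 \vartheta_0/2\le Y_i'\le1/(2\vartheta_0).
\]
For a function $g(x\cdot p)$ of class $C^2(\Gamma)$, the derivative with respect to the polar angle vanishes at both poles. Hence $\sup|g'|\le C\|g(x\cdot p)\|_{C^2(\Gamma)}$. Therefore $\pd_sy/\osc U$ converges uniformly to $Y'$ along the subsequence. Since the sequence was arbitrary, \eqref{eq:mono} holds with $\vartheta:=\vartheta_0/4$.

Averaging over rotations about $p$ does not change $\av{\zeta_p}$. So \eqref{eq:mono} implies
\begin{equation}\label{eq:dip}
 \av{\zeta_p(t)}\ge2\vartheta\osc U(t)\qquad\text{for large }t .
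\end{equation}
By \eqref{eq:bdry} this excludes $p\in\pd E$. Hence $p\in E$ and $E=\{e\cdot p>0\}$.

\emph{Step 5: critical points.}
By \eqref{eq:rate} and \eqref{eq:mono},
\[
 |\nabla U_i(x,t)|\ge\big(\vartheta\sqrt{1-(x\cdot p)^2}-C_We^{-\mu t}\big)\osc U(t).
\]
All critical points thus lie within distance $C_We^{-\mu t}$ of $\pm p$. The Hessian of $y_i(x\cdot p,t)$ at $\pm p$ is $\mp\pd_sy_i(\pm1,t)$ times the identity. By \eqref{eq:rate}, \eqref{eq:mono} and \eqref{eq:reg}, for large $t$ the Hessian of $U_i$ is negative definite in a fixed small geodesic disk around $p$ and positive definite in one around $-p$. Each disk contains at most one critical point, and the maximum and the minimum of $U_i$ provide one in each.
\end{proof}

\begin{remark}
(1) For $N=1$ the condition \eqref{eq:H} is void. The theorem therefore applies to bounded solutions of every model with one membrane species and $C^2$ kinetics, for instance to the bulk--surface wave-pinning model \cite{Cu19,Di18}.

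\noindent(2) The results of this and the next section also hold for the non-local reduction $D=\infty$ of \cite{RaRo12,RaRo14}. There $V$ is spatially constant, so $Z=0$ and the bulk estimates are not needed.
\end{remark}

\section{Symmetry breaking beyond the linear regime}\label{sec:break}

We now show that Theorem~\ref{thm:cap} describes the solutions that arise from nearly homogeneous data, and that their polarization does not fade. We keep the assumptions \eqref{eq:H} and $\delta\le\delta_0$.

\subsection{Perturbations of homogeneous states}

We call a solution $\widehat W$ \emph{radial} if its membrane component is spatially constant and its bulk component is radially symmetric. It need not be stationary. The norm $\|\cdot\|_{\rm Lip}$ is the sum of the supremum norm and the Euclidean Lipschitz constant.

\begin{theorem}\label{thm:onset}
There are universal constants $\alpha,\eps_0>0$ with the following property. For every radial solution $\widehat W$ there is a bounded linear map $m$ from the space of Lipschitz data onto $\R^3$ such that any solution with $W(0)=\widehat W(0)+\xi$ and
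\[
 \|\xi\|_{\rm Lip}\le\eps,\qquad|m(\xi)|\ge\eps^{1+\alpha}\qquad\text{for some }0<\eps\le\eps_0
\]
is oriented. The angle between its axis $p$ and $m(\xi)$ is at most $\arcsin(\eps^{1+\alpha}/|m(\xi)|)$. If the bulk component of $\xi$ is radially symmetric, then
\begin{equation}\label{eq:m}
 m(\xi)=\sum_{i=1}^N\omega_i\int_\Gamma\xi_i(x)\,x\dS
\end{equation}
with positive weights $\omega_i$ that do not depend on $\xi$.
\end{theorem}

\begin{proof}
Let $\widehat T$, $\widehat\Phi_n$ and $\hat\ell_e$ belong to the system \eqref{eq:lin} for $\widehat W$. Its coefficients depend only on $t$. Hence $\widehat T$ commutes with the projection $\Pi$ onto spherical harmonics of degree one, taken on each sphere $|x|=\text{const}$. Since $\av\zeta=\av{\Pi\zeta}$ and $\hat\ell_e(\zeta)=\lim\av{\widehat T(n,0)\zeta}/\av{\widehat\Phi_n}$, we have $\hat\ell_e=\hat\ell_e\circ\Pi$.

Write $\Pi\xi=\sum_{k=1}^3\xi^{(k)}(|x|)x_k$. Then $\Pi(\xi-\xi\circ\sigma_e)=2\sum_ke_k\xi^{(k)}(|x|)\varphi_e$. By rotational invariance, $\hat\ell_e(\xi^{(k)}\varphi_e)$ does not depend on $e$. There is thus a vector $m(\xi)$, linear and bounded in $\xi$, with
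\[
 \hat\ell_e(\xi-\xi\circ\sigma_e)=m(\xi)\cdot e\qquad\text{for all }e\in S^2 .
\]
The element of $X_e$ whose $i$th membrane component is $\varphi$ and whose other components vanish lies in $\cC$, because $R\ge N$. So $\hat\ell_e$ is positive on it. This proves \eqref{eq:m}, and in particular $m$ is onto.

Now let $T$ belong to $W$ and a direction $e$. By \eqref{eq:dep} the coefficients for $W$ and $\widehat W$ differ by at most $C\eps e^{Ct}$. Lemma~\ref{lem:approx}(i) gives $\|T(n,0)-\widehat T(n,0)\|\le C\eps e^{Cn}$. Moreover $\zeta_e(0)=\xi-\xi\circ\sigma_e$ has norm at most $2\eps$, and $\av{\widehat\Phi_n}\ge(c_1/2)^n$. By Lemma~\ref{lem:sep}(i) there is a universal $C_2$ such that
\[
 \big\|\zeta_e(n)-(m(\xi)\cdot e)\widehat\Phi_n\big\|\le C\big(\eps\theta^n+\eps^2e^{C_2n}\big)\av{\widehat\Phi_n}.
\]
We choose $n:=\lfloor|\log\eps|/(2C_2)\rfloor$ and $2\alpha:=\min\{\frac12,|\log\theta|/(2C_2)\}$. The right-hand side is then at most $C\eps^{1+2\alpha}\av{\widehat\Phi_n}$. Recall that $\cC$ contains the ball of radius $c\av{\widehat\Phi_n}$ around $\widehat\Phi_n$. For small $\eps_0$ it follows that $\zeta_e(n)\in\cC\setminus\{0\}$ whenever $m(\xi)\cdot e\ge\eps^{1+\alpha}$. This nonempty cap of directions is therefore contained in $E=\{e\cdot p>0\}$, which gives the bound for the angle.
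\end{proof}

\begin{remark}
Consider solutions with data $\widehat W(0)+\eps\xi$, where $\xi$ is fixed and $m(\xi)\neq0$. They are oriented for all sufficiently small $\eps>0$, and their axes converge to $m(\xi)/|m(\xi)|$ as $\eps\to0$. For a random Lipschitz perturbation $\xi$ of the membrane variables whose moments $\int_\Gamma\xi_i\,x\dS$ have a joint density, this holds almost surely. The simulations in \cite{RaRo14} start from data of this type, namely small noise in $u,v$ and constant $V$.
\end{remark}

\subsection{Persistence of polarization}

We return to \eqref{eq:V}--\eqref{eq:flux} under the assumption \eqref{eq:sign}. A homogeneous equilibrium of mass $|B|V_*$ is a constant state with $f=q=0$ and $V=V_*-3w$. Let $\lambda_+$ be the larger eigenvalue of the matrix $J$ from \eqref{eq:J} at this state. We have $\det J=f_uq_v-f_vq_u$, and $\lambda_+$ is the number denoted by the same symbol in \cite[Corollary 2.3]{RaRo14} for $d=1$. The condition
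\begin{equation}\label{eq:case2}
 \gamma\lambda_+>2
\end{equation}
is the instability condition of Case 2 of that corollary for the mode $l=1$.

\begin{theorem}\label{thm:pers}
Assume that every homogeneous equilibrium in $\cK$ of mass $|B|V_*$ satisfies \eqref{eq:case2}. Then there are $\delta_1,c_*>0$ such that, if $\delta\le\delta_1$, every oriented solution with $\big|M/|B|-V_*\big|\le\delta_1$ satisfies
\[
 \liminf_{t\to\infty}\,\osc u(t)\ge c_* .
\]
\end{theorem}

\begin{proof}
We claim that there is $k\in\N$ with the following property. If
\[
 \delta\le\tfrac1k,\qquad\big|M/|B|-V_*\big|\le\tfrac1k,\qquad t\ge1,\qquad L(t)\le\tfrac1k,\qquad\zeta_e(t)\in\cC_e\setminus\{0\},
\]
then $\av{\zeta_e(t+n)}\ge2\av{\zeta_e(t)}$ for some $n\in\{1,\dots,k\}$.

Assume that there is a counterexample $W^k$ for every $k$. We shift $t$ to $0$ and rotate so that $e$ is fixed. By Lemma~\ref{lem:approx}(i) and \eqref{eq:oscV}, the oscillations of $U^k$ and $V^k$ tend to zero locally uniformly in $t\ge0$. We integrate the membrane equations over $\Gamma$ and use conservation of mass. Along a subsequence, $W^k$ then converges locally uniformly to a spatially constant function $(u,w,V_*-3w)$ with values in $\cK$ that solves
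\[
 u'=\gamma f(u,w-u),\qquad w'=\gamma q(u,w-u,V_*-3w).
\]
By \eqref{eq:sign} this planar system is cooperative. If $(u',w')$ ever lies in the closed positive or negative quadrant, it stays there. Otherwise $u'$ and $w'$ never vanish. In both cases $u$ and $w$ are eventually monotone, so they converge to an equilibrium.

Let $\zeta^k=(z^k,Z^k)$ be the mirror difference of $W^k$, and put
\[
 j^k(t):=\frac{3}{4\pi\av{\zeta^k(0)}}\int_{H_e}z^k(t)\varphi\dS\in\R^2,
\]
so that $j^k_1+j^k_2=\av{\zeta^k(t)}/\av{\zeta^k(0)}$. We test \eqref{eq:lin} with $\varphi$ and use $\|\zeta^k(0)\|\le R\av{\zeta^k(0)}$ and Lemma~\ref{lem:approx}(i). Along a further subsequence, $j^k$ converges locally uniformly to a solution of
\[
 j'=(\gamma J(t)-2)j,\qquad j(0)\ge0,\qquad j_1(0)+j_2(0)=1,
\]
where $J(t)$ is evaluated along the limit. This solution is nonnegative and never zero. Let $\psi>0$ be a left Perron vector of $J(\infty)$. Then $(\psi\cdot j)'\ge(\gamma\lambda_+-2-o(1))\,\psi\cdot j$ as $t\to\infty$, so $j_1+j_2\to\infty$ by \eqref{eq:case2}. But $j_1+j_2\le2$ at all positive integers. This contradiction proves the claim.

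Now let $\delta_1:=\min\{\delta_0,1/k\}$, let $W$ be as in the theorem, and put $\beta(t):=\av{\zeta_p(t)}$. Since $p\in E$, the inequalities \eqref{eq:beta} and \eqref{eq:rec} hold for this function at large times. By \eqref{eq:dip} we get $L(t)\le C_3\beta(t)$ for large $t$, with a universal $C_3$. Set $\beta_0:=1/(kC_3)$. By the claim, whenever $\beta\le\beta_0$ at a large time, $\beta$ doubles within at most $k$ unit steps. By \eqref{eq:beta} it loses at most the factor $c_1/2$ in each step. Hence $\beta$ exceeds $\beta_0$ at arbitrarily large times, and
\[
 \liminf_{t\to\infty}\beta(t)\ge(c_1/2)^{k+2}\beta_0 .
\]
Finally $\beta\le\frac32\osc U\le C\osc u$ for large $t$, by \eqref{eq:rate} and \eqref{eq:mono}.
\end{proof}

\subsection{Instability of multi-spot patterns}

Let $\mathcal M\subset C(\Gamma)$ be the set of nondecreasing functions of $x\cdot p$, where $p\in S^2$ is arbitrary. It consists of the single caps and the constants, and it is closed and invariant under $O(3)$.

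\begin{corollary}\label{cor:unstable}
Let $W$ be a solution with $W(0)\circ\sigma_e=W(0)$ for some $e$. Then for $s\ne0$ every solution $W^s$ with $W^s(0)=W(0)+s\zeta_*$ is oriented and has the same mass as $W$. Moreover
\[
 \limsup_{t\to\infty}\ \inf_{Q\in O(3)}\|u^s(t)-u(t)\circ Q\|_\infty\ \ge\ \limsup_{t\to\infty}\,\dist(u(t),\mathcal M).
\]
\end{corollary}

\begin{proof}
The mirror difference of $W^s(0)$ is $2s\zeta_*$, so $e$ or $-e$ belongs to its set $E$. By Theorem~\ref{thm:cap} we have $\dist(u^s(t),\mathcal M)\to0$.
\end{proof}

The right-hand side does not depend on $s$. A stationary or time-periodic pattern that has a mirror plane and does not stay in $\mathcal M$ is therefore unstable, even up to rotations. This covers two antipodal spots of equal or different size, all ring patterns, and all arrangements of spots with a plane of symmetry.

\section{Stationary caps for arbitrary cytosolic diffusion}\label{sec:stat}

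In this section we take $d=1$ and the kinetics \eqref{eq:kin}, and $D>0$ is arbitrary. At a homogeneous equilibrium we consider the matrix
\[
 J_D:=\gamma J-\diag\big(2,\ 2+2\gamma q_V/D\big).
\]
A direct computation gives
\[
 D\det J_D=(\gamma q_V+D)\big(4+2\gamma(f_v-f_u)\big)-2D\gamma q_v+D\gamma^2(f_uq_v-f_vq_u).
\]
Negativity of this expression is the instability criterion of \cite[Theorem 2.2]{RaRo14} for $l=d=1$. Whenever that criterion holds, $J_D$ has a positive eigenvalue.

\begin{theorem}\label{thm:stat}
Let $D,V_*>0$. Assume that $J_D$ has a positive eigenvalue at every nonnegative homogeneous equilibrium of mass $|B|V_*$. Then for each $p\in S^2$ the system \eqref{eq:V}--\eqref{eq:flux} has a nonnegative stationary solution of this mass for which $u$ is a strictly increasing function of $x\cdot p$.
\end{theorem}

\begin{proof}
\emph{Step 1: elimination of $V$.}
As in \cite{NRV20} we use the Dirichlet-to-Neumann operator $\Lambda$ of the ball. It has the eigenvalue $l$ on spherical harmonics of degree $l$, so $-\SL=\Lambda(\Lambda+1)$. Let $\bar w$ be the mean value of $w$, and suppose that
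\begin{equation}\label{eq:ell}
 -\SL U=F(U,V_+),\qquad V=V_*-3\bar w-\tfrac1D(\Lambda+1)(w-\bar w)\qquad\text{on }\Gamma .
\end{equation}
The harmonic extension of $V$ then satisfies $-D\pd_\nu V=-\SL w=\gamma q(u,v,V_+)$, and the mass is $|B|V_*$. It therefore suffices to solve \eqref{eq:ell} and to show that $u,v,V\ge0$.

\emph{Step 2: a regularized problem with a weak signal.}
For $n\ge2$ let $(\mathcal P_nw)(x)$ be the value of the harmonic extension of $w$ at $(1-\frac1n)x$, and let $\Lambda_n:=n(1-\mathcal P_n)$. The eigenvalues $n(1-(1-\frac1n)^l)$ of $\Lambda_n$ lie in $[0,l]$ and tend to $l$. For $l=1$ the eigenvalue is $1$. We define $V_n$ as in \eqref{eq:ell} with $\Lambda_n$ in place of $\Lambda$, and set
\[
 F^n[U]:=F(U,(V_n)_+)+\tfrac1n\big((x\cdot p)\,u(1-u),\,0\big).
\]
Let $\mathcal Z$ be the closed convex set of pairs $(u,w)$ of continuous functions $\Gamma\to[0,1]$ that are nondecreasing functions of $x\cdot p$. A function is of this monotone form if and only if its mirror differences are nonnegative on $H_e$ for all $e$ with $e\cdot p\ge0$. By the maximum principle in the half ball and on the hemisphere, $\mathcal P_n$ and $\lambda(\lambda-\SL)^{-1}$, $\lambda>0$, preserve $\mathcal Z$.

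For fixed $\bar w$, the value of $U+\lambda^{-1}F^n[U]$ at $x$ is a function of $u(x)$, $w(x)$, $(\mathcal P_nw)(x)$ and $x\cdot p$. If $\lambda=\lambda(n)$ is large, it is nondecreasing in all four arguments. Here we use $f_1>0$, $a_{-6}>0$, and the fact that $\mathcal P_nw$ enters $V_n$ with a positive sign. The first component of $F^n$ is nonnegative for $u=0$ and nonpositive for $u=1$, and the same holds for the second component at $w=0$ and $w=1$. So the compact map $U\mapsto(\lambda-\SL)^{-1}(\lambda U+F^n[U])$ takes $\mathcal Z$ into itself. By Schauder's theorem there is $U_n=(u_n,w_n)\in\mathcal Z$ with $-\SL U_n=F^n[U_n]$.

\emph{Step 3: passage to the limit.}
We have $\|\SL U_n\|_{L^2}\le C(1+\|\Lambda w_n\|_{L^2})$, with constants that may now depend on $D$. By interpolation $U_n$ is bounded in $H^2$. Then $V_n$ and $F^n[U_n]$ are bounded in $H^1$, so $U_n$ is bounded in $H^3$ and $V_n$ in $H^2$. Along a subsequence both converge uniformly to a solution of \eqref{eq:ell} with $U\in\mathcal Z$. It is classical by elliptic regularity.

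The function $v=w-u$ satisfies
\[
 -\SL v+\gamma(f_1(u)+a_{-6})v=\gamma\big(f_2(u)+a_6V_+(1-w)\big)\ge0,
\]
so $v\ge0$. Suppose that $V$ has a negative minimum, which is then attained on $\Gamma$. At that point $D\pd_\nu V=\gamma a_{-6}v\ge0$, so $V$ is constant by Hopf's lemma. It follows that $v=0$, then $u=0$, and finally $V=V_*>0$. This is a contradiction, and $V\ge0$.

\emph{Step 4: the limit is not constant.}
Suppose that $U$ is constant. Then $(U,V)$ is a homogeneous equilibrium. The equations $f=q=0$ and $V_*>0$ force $0<u<w<1$ and $V>0$. Let $z_n:=U_n-U_n\circ\sigma_p$, which is nonnegative on $H_p$. For large $n$,
\[
 -\SL z_n=A_nz_n-\tfrac1D\big(0,\ b_n(\Lambda_n+1)z_{n,2}\big)+\tfrac1n(\tilde b_n\varphi_p,\,0),
\]
where $A_n\to\gamma J$, $b_n\to\gamma q_V$ and $\tilde b_n\to2u(1-u)$ uniformly. With $\rho_n:=\|z_n\|_{L^2}+1/n$, interpolation gives $\|z_n\|_{H^2}\le C\rho_n$. Along a subsequence we have $z_n/\rho_n\to z$ in $L^2$ and $1/(n\rho_n)\to\tau$, where $z\ge0$ on $H_p$, $\tau\ge0$ and $\|z\|_{L^2}+\tau=1$. We test the equation with $\varphi_p/\rho_n$ and obtain, for $j:=\int_{H_p}z\varphi_p\dS\ge0$,
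\[
 0=J_Dj+\tfrac{4\pi}3\tau\,\big(u(1-u),\,0\big).
\]
The matrix $J_D$ has positive off-diagonal entries and a positive eigenvalue. So it has a left eigenvector $\psi>0$ with a positive eigenvalue. Multiplying by $\psi$ gives $j=0$ and $\tau=0$. Hence $z=0$, which contradicts $\|z\|_{L^2}+\tau=1$.

Thus $U$ is not constant. Neither is $u$, since otherwise $f=0$ would make $v$ constant too.

\emph{Step 5: strict monotonicity.}
Suppose that $u(x)=u(x')$ with $x\cdot p>x'\cdot p$, and let $e:=(x-x')/|x-x'|$. The function $z:=u-u\circ\sigma_e$ is nonnegative on $H_e$ and vanishes at $x$. It satisfies $-\SL z+Cz\ge0$ on $H_e$, because $w\ge w\circ\sigma_e$ there. By the strong maximum principle $z=0$. So $u$ is a nondecreasing function both of $x\cdot p$ and of $x\cdot\sigma_ep$. As $\sigma_ep\neq p$, this is possible only if $u$ is constant.
\end{proof}

\section{Discussion}

We have shown that the instability driven by cytosolic diffusion selects a single cap in the nonlinear regime as well. The reason is structural. The membrane network is cooperative in suitable variables, and fast diffusion makes the cytosolic feedback almost the same on both sides of every plane. Once one half of the cell is ahead of the other, it stays ahead. This explains the robustness observed in \cite{RaRo14}: apart from bounds and smoothness, only the two signs in \eqref{eq:sign} enter the proof. It also gives a prediction, namely that for weak noise the final axis is fixed by a dipole moment of the initial fluctuation.

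The results have limits. The threshold $\delta_0$ depends on $\gamma$ and on the kinetics, and our estimates give a very small value. We do not claim that the ratio $D=100$ used in the simulations of \cite{RaRo14} is covered by Sections~\ref{sec:refl} and~\ref{sec:break}. Theorem~\ref{thm:stat} has no such restriction, but it does not assert stability. Theorem~\ref{thm:cap} determines the shape and the axis of the pattern, and it does not say that the profile $y(\cdot,t)$ converges. Without the hypothesis of Theorem~\ref{thm:pers} the amplitude may tend to zero; a transient pattern of this kind appears in one simulation in \cite{RaRo14}. Finally, the oriented data form an open set that accumulates at all mirror symmetric data, but we have not proved that this set is dense. Whether a pattern without any mirror plane can be stable remains open.

\appendix
\section{The GTPase kinetics}

We verify the standing assumptions for \eqref{eq:kin} with $d=1$. On the set $\cK_0:=\{0\le u\le w\le1\}$ the kinetics coincide with smooth functions, and
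\[
 \pd_vf=f_1(u)\ge\min\{a_1,a_3\}>0,\qquad\pd_uq-\pd_vq=a_{-6}>0 .
\]
So \eqref{eq:H} holds on $\cK_0\times I$ for every compact interval $I$.

\begin{proposition}
For every $V_1>0$ there is $V_2$, independent of $D\ge1$, with the following property. For Lipschitz initial data with $U(0)\in\cK_0$ and $0\le V(0)\le V_1$, the system has a unique global solution, and this solution takes values in $\cK_0\times[0,V_2]$.
\end{proposition}

\begin{proof}
A unique local solution is obtained in the usual way by contraction in the supremum norm, and it is classical for $t>0$; see \cite{HaRo18} for a general existence theory. For nonnegative arguments we have $f(0,v)\ge0$, $(q-f)(u,0,V)\ge0$ and $q(u,v,0)\le0$. Hence $u,v,V\ge0$. Since $\pd_tw=\SL w+\gamma q$ and $q\le0$ for $w\ge1$, we also have $w\le1$. Consequently $D\pd_\nu V\le\gamma a_{-6}$. By \eqref{eq:bulk2},
\[
 V(t)\le V_1+4\gamma a_{-6}\quad\text{for }t\le1/D,\qquad V(t)\le e^{\Delta_B}V(t-1/D)+4\gamma a_{-6}\quad\text{for }t\ge1/D .
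\]
The operator $e^{\Delta_B}$ is bounded from $L^1$ to $L^\infty$, and $\|V(t)\|_{L^1}\le M\le|B|V_1+4\pi$. This gives the bound $V_2$, and with it global existence.
\end{proof}

The results of Sections~\ref{sec:refl} and~\ref{sec:break} thus apply to all these initial data once $D$ is large. By the strong maximum principle, stationary solutions with values in $\cK_0\times[0,\infty)$ and positive mass satisfy $0<u\le w<1$. The perturbations in Corollary~\ref{cor:unstable} leave $v$ unchanged, so for such solutions and small $s$ they stay in $\cK_0$.

As an illustration, take the parameters of the main example in \cite{RaRo14}:
\[
 \gamma=400,\qquad(a_1,\dots,a_6,a_{-6})=(0.02,\,20,\,160,\,1,\,0.5,\,0.36,\,5),\qquad V_*=5.1 .
\]
The homogeneous equilibria are the zeros of a rational function of $u$. A numerical evaluation, which is not used in any proof, finds a single equilibrium $(u,v,V)\approx(0.193,\,0.180,\,3.98)$. There $\gamma\lambda_+\approx8.2$, and for $D=100$ the larger eigenvalue of $J_D$ is approximately $5.9$. These values satisfy the instability hypotheses of Theorems~\ref{thm:pers} and~\ref{thm:stat}.

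\end{document}
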